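# Finitely Many Higher-Order Critical Pairs Modulo AC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confluence modulo associativity and commutativity (AC) is decidable for finite terminating first-order rewrite systems, because AC-unification yields finitely many critical pairs. For higher-order pattern rewrite systems this approach has been blocked since the 1990s: equations as simple as $\lambda xy.F(x,y)\doteq\lambda xy.F(y,x)$ were reported to have no minimal complete set of AC-unifiers. We show that such equations have a most general unifier, which uses a variable of higher order than the equation. From this we derive that every pattern unification problem modulo AC has a finite and computable complete set of unifiers. As a consequence, confluence modulo AC is decidable for finite terminating pattern rewrite systems, without restrictions on order or linearity.

## 1 Introduction

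Rewrite systems [1] describe computations by directed equations. Two ingredients of many specifications lie outside the basic first-order format:

1. operations that bind variables, such as quantifiers and summation signs, and
2. operations that are commutative (C), or associative and commutative (AC).

Nipkow's pattern rewrite systems (PRSs) [9, 13] provide the first. Their rules act on simply typed $\lambda$-terms. For instance,
$$\mathsf{all}(\lambda xy.\,\mathsf{eq}(F(x,y),F(y,x)))\to\mathsf{sym}(\lambda xy.F(x,y))$$
recognizes the statement that $F$ is symmetric. The second is obtained by rewriting equivalence classes of terms [14], since commutativity cannot be oriented into a terminating rule.

The basic question about a terminating system is whether it is *confluent*, that is, whether every term has only one normal form. Knuth and Bendix [8] showed that this is decidable for finite first-order systems. It suffices to test finitely many *critical pairs*, which arise by unifying a left-hand side with a subterm of a left-hand side. Their theorem extends to binders [13] and to AC symbols [6, 14]. We prove that it extends to both together.

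### 1.1 Unification Modulo AC

The left-hand sides of a PRS are *patterns* in the sense of Miller [10]. Unifiable patterns have a most general unifier, and first-order AC-unification problems have finite complete sets of unifiers [5, 16]. The combination is more delicate. If $+$ is an AC symbol, then
$$\lambda xy.F(x,y)\doteq\lambda xy.F(y,x)\tag{1}$$
is solved by each of the substitutions
$$\sigma_n=\{F\mapsto\lambda xy.\,J_n\bigl(H_1(x,y)+H_1(y,x),\dots,H_n(x,y)+H_n(y,x)\bigr)\},$$
and $\sigma_{n+1}$ is strictly more general than $\sigma_n$. Qian and Wang [15] concluded from this chain that (1) has no minimal complete set of unifiers. For this reason, the algorithm of Boudet and Contejean [3] leaves such equations unsolved and returns them as constraints.

Constraints suffice for deciding unifiability, but they do not give a confluence test. Whether all solutions of a constrained critical pair are joinable can depend on rules that take part in no overlap with the rules producing it (Example 16).

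### 1.2 Contributions

The chain $\sigma_1,\sigma_2,\dots$ is not complete in the simply typed $\lambda$-calculus. All its members are proper instances of
$$\{F\mapsto\lambda xy.\,K(\lambda H.\,H(x,y)+H(y,x))\},\tag{2}$$
in which $H$ is *bound*, and (2) is a most general unifier of (1). For any finite signature of free, C and AC symbols, we prove that

- every system of equations that permute the arguments of one variable has a most general unifier (Corollary 7),
- every unification problem between patterns has a finite and computable complete set of unifiers (Theorem 10), and
- confluence modulo the axioms is decidable for finite terminating PRSs (Corollary 15).

The variable $K$ in (2) has order four. This is unavoidable: with variables of order at most three, (1) has no finite complete set of unifiers (Proposition 9).

### 1.3 Related Work

Boudet and Contejean [3] proved that AC-unifiability of patterns is decidable, repairing the algorithm of [15]. Permutation constraints also remain in Boudet's algorithm for simple syntactic theories [2]. Our proof of Theorem 10 counts summands with linear Diophantine equations, as do [3] and Stickel [16], but it does not rely on their algorithms. Summing over an orbit to obtain an invariant is a classical device of invariant theory.

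Jouannaud and Li [7] give general Church–Rosser theorems for higher-order rewriting modulo equations. We know of no earlier finite critical pair criterion or decision procedure for arbitrary terminating PRSs modulo AC. Our critical pair lemma combines the extended rules of Peterson and Stickel [14] with the lifters of Mayr and Nipkow [9].

A fresh variable stands for an unknown context in $\sigma_n$, and also in the variable overlaps of Niederhauser and Middeldorp [12]. The latter account for binders in that context by an infinite family of lifted pairs. In (2), one term covers every number of holes and every list of binders.

### 1.4 Outline

Section 2 fixes notation. Section 3 solves permutation equations. Section 4 gives finite complete sets of unifiers and defines critical pairs, and Section 5 proves the confluence results. Section 6 concludes. The longer proofs are in the appendices.

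## 2 Preliminaries

### 2.1 Terms

Types are built from *sorts* $a,b,\dots$ and have the form $(\tau_1,\dots,\tau_n)\to a$ with $n\ge0$. Sorts have order one, and the order of any other type exceeds the largest order of its argument types by one. We fix a finite signature of typed function symbols. As usual for PRSs, there are infinitely many variables of every type.

*Terms* are simply typed $\lambda$-terms in long $\beta\eta$-normal form, modulo renaming of bound variables. Thus a term has the form $\lambda\vec x.h(t_1,\dots,t_n)$, where the *head* $h$ is a function symbol or a variable. It is *basic* if $\vec x$ is empty. We identify a variable with its $\eta$-expansion. The *size* of $t$ is the number of occurrences of heads in $t$, and $\mathrm{fv}(t)$ is its set of free variables. A *pattern* is a term in which the arguments of every free variable are distinct bound variables.

### 2.2 Positions and Substitutions

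A *position* is a sequence of argument indices. We write $s|_p$ for the basic term at position $p$ of $s$, with its binders stripped. The variables *bound above* $p$ include the stripped ones. Replacing $s|_p$ by a basic term $t$, which may contain these variables, gives $s[t]_p$.

Substitutions preserve types and avoid capture, and $t\theta$ denotes the normalized result of applying $\theta$ to $t$. If $\theta(F)=\lambda\vec x.v$ and $\vec y$ are distinct variables, then $F(\vec y)\theta$ is $v$ with $\vec x$ renamed to $\vec y$.

### 2.3 Equality Modulo Axioms

Some function symbols of type $(a,a)\to b$ are declared *C symbols*, and some others, of type $(a,a)\to a$, are declared *AC symbols*. Let $E$ consist of commutativity for the former, and commutativity and associativity for the latter. Let $\approx$ be the congruence on terms generated by the instances of $E$. Equivalent terms have the same size, head and free variables, and every equivalence class is finite and computable.

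For an AC symbol $+$ on the sort $a$, every basic term of sort $a$ is a sum of one or more terms whose head is not $+$. These are its *$+$-summands*. The following description of $\approx$ is standard.

**Lemma 1.** *We have $\lambda\vec x.s\approx\lambda\vec x.t$ if and only if $s\approx t$. Two basic terms with the same head $h$ are equivalent if and only if*

- *their $h$-summands form the same multiset of classes, if $h$ is an AC symbol,*
- *their arguments form the same multiset of classes, if $h$ is a C symbol,*
- *their corresponding arguments are equivalent, otherwise.*

A *unifier* of $s\doteq t$ is a substitution $\theta$ with $s\theta\approx t\theta$. It is an *instance* of $\sigma$ if there is a $\rho$ with $F\sigma\rho\approx F\theta$ for all $F\in\mathrm{fv}(s)\cup\mathrm{fv}(t)$. A set of unifiers is *complete* if every unifier is an instance of one of its members. A unifier $\sigma$ is *most general* if $\{\sigma\}$ is complete. The same definitions apply to systems of equations.

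### 2.4 Rewriting

A *rule* $\ell\to r$ consists of basic terms of the same sort such that $\ell$ is a pattern headed by a function symbol and $\mathrm{fv}(r)\subseteq\mathrm{fv}(\ell)$. A *PRS* $\mathcal R$ is a set of rules. We write $s\to_{\mathcal R}t$ if $s|_p=\ell\theta$ and $t=s[r\theta]_p$ for some rule $\ell\to r$ of $\mathcal R$.

Let $\to_{\mathcal R/E}$ be the composition ${\approx}\cdot{\to_{\mathcal R}}\cdot{\approx}$, and let $\twoheadrightarrow$ be the transitive closure of ${\to_{\mathcal R}}\cup{\approx}$. Terms $s$ and $t$ are *joinable* if $s\twoheadrightarrow u$ and $t\twoheadrightarrow u$ for some $u$. The PRS is *terminating*, *locally confluent* or *confluent modulo $E$* if $\to_{\mathcal R/E}$ has that property on equivalence classes.

**Theorem 2** ([9, Theorem 3.9]). *For any PRS, if $s\to^*t$ and $\theta(F)\to^*\theta'(F)$ for all $F$, then $s\theta\to^*t\theta'$.*

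The axioms in $E$, read in both directions, form a PRS. Hence Theorem 2 also holds with $\approx$ or $\twoheadrightarrow$ in place of $\to^*$.

## 3 Generic Invariant Terms

Let $X$ be a finite set of variables and $G$ a group of type-preserving permutations of $X$. For $\pi\in G$, let $\pi\cdot t$ be the result of renaming the free variables of $t$ by $\pi$. We call $t$ *$G$-invariant* if $\pi\cdot t\approx t$ for all $\pi\in G$. Solving (1) amounts to describing the terms that are invariant under the exchange of $x$ and $y$.

**Example 3.** The terms
$$x+y,\qquad \mathsf f(x+y,\ \mathsf g(x,y)+\mathsf g(y,x)),\qquad \mathsf b(\lambda w.\ \mathsf h(x,y,w)+\mathsf h(y,x,w))$$
are invariant under this exchange. Each consists of a context without $x$ and $y$, whose holes contain sums of a term and its mirror image. The number of holes is unbounded, and the context may bind variables that occur in the sums.

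We therefore give the context the *operation* $\lambda H.\,H(x,y)+H(y,x)$, which it can apply wherever it needs to. The three terms are obtained from $K(\lambda H.\,H(x,y)+H(y,x))$ by substituting for $K$ the terms
$$\lambda\Phi.\,\Phi(\lambda uv.u),\qquad \lambda\Phi.\,\mathsf f(\Phi(\lambda uv.u),\Phi(\lambda uv.\mathsf g(u,v))),\qquad \lambda\Phi.\,\mathsf b(\lambda w.\Phi(\lambda uv.\mathsf h(u,v,w))).$$

For larger groups, one such operation is not enough.

**Example 4.** Let $G$ consist of all permutations of $\{x,y,z\}$, and let $+$ and $\times$ be AC symbols. The sum of the six permuted copies of a term has a multiple of six summands, so it is never equivalent to $x+y+z$. In this invariant, the summand $x$ is fixed by a subgroup of order two, and the sum ranges over its three cosets. A summand can also be invariant under a subgroup for a nontrivial reason, as in
$$(x\times(y+z))+(y\times(x+z))+(z\times(x+y)).$$
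Hence we need one operation for each subgroup, and the construction has to be recursive.

### 3.1 Definition

A *branch* of $G$ is a pair $(f,S)$, where $S$ is a proper subgroup of $G$ and either $f$ is an AC symbol, or $f$ is a C symbol and $S$ has index two. Let $a_f$ be the argument sort of $f$. Fix representatives $\pi_1,\dots,\pi_k$ of the left cosets of $S$ in $G$. For a term $t$ of sort $a_f$, let $\mathrm{orb}_{f,S}(t)$ be the term that combines $\pi_1\cdot t,\dots,\pi_k\cdot t$ with $f$.

**Definition 5.** Let $y_1,\dots,y_m$ be the elements of $X$ fixed by all of $G$, and let $(f_1,S_1),\dots,(f_d,S_d)$ be the branches of $G$. The *generic invariant term* of sort $a$ is defined by induction on $|G|$ as
$$\mathrm{inv}_{G,a}(K)=K(y_1,\dots,y_m,o_1,\dots,o_d),\qquad o_j=\lambda K_j.\ \mathrm{orb}_{f_j,S_j}\bigl(\mathrm{inv}_{S_j,a_{f_j}}(K_j)\bigr).$$
Here $K,K_1,\dots,K_d$ are variables outside $X$ whose types are determined by these equations.

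The trivial group has no branches, so its generic invariant term is $K$ applied to all elements of $X$.

**Theorem 6.** *The term $\mathrm{inv}_{G,a}(K)$ is $G$-invariant. For every $G$-invariant basic term $u$ of sort $a$ there is a term $k$ with $\mathrm{fv}(k)\subseteq\mathrm{fv}(u)\setminus X$ and $\mathrm{inv}_{G,a}(K)\{K\mapsto k\}\approx u$.*

**Corollary 7.** *Let $F(\vec x)$ have sort $a$, and let $G$ be generated by type-preserving permutations $\pi_1,\dots,\pi_n$ of $\vec x$. Then $\{F\mapsto\lambda\vec x.\,\mathrm{inv}_{G,a}(K)\}$ is a most general unifier of the equations $\lambda\vec x.F(\vec x)\doteq\lambda\vec x.\,\pi_i\cdot F(\vec x)$, $1\le i\le n$.*

*Proof.* A substitution $\{F\mapsto\lambda\vec x.u\}$ is a unifier exactly if $u$ is $G$-invariant. Apply Theorem 6. ∎

### 3.2 Examples

**Example 8.** Suppose that $+$ is the only C or AC symbol and $G$ is generated by the exchange of $x$ and $y$. No variable is fixed, and the only branch consists of $+$ and the trivial group. Corollary 7 yields the unifier (2), where $K$ has the fourth-order type $(((a,a)\to a)\to a)\to a$. We recover $\sigma_n$ by
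$$K\mapsto\lambda\Phi.\,J_n(\Phi(H_1),\dots,\Phi(H_n)).$$

No finite set of unifiers of lower order can replace (2).

**Proposition 9.** *Let the signature consist of one AC symbol $+$ on a single sort. If all free variables in a unifier of (1) have order at most three, then only finitely many $\sigma_n$ are instances of it.*

In particular, (2) is not an instance of any $\sigma_n$.

## 4 Critical Pairs

### 4.1 Finite Complete Sets of Unifiers

In a general problem, symmetries need not be visible as equations like (1). For instance, they arise when $F(x,y)+F(y,x)$ is matched against other sums. Our next result covers all problems between patterns.

**Theorem 10.** *Given patterns $s$ and $t$ of the same type, one can compute a finite complete set of unifiers of $s\doteq t$. The free variables introduced by these unifiers can be chosen outside any given finite set.*

The proof shows that every unifier is an instance of a unifier of bounded size. It keeps the part of the unifier that the problem can inspect and collects the remaining summands into boundedly many groups, in a way that commutes with renaming. Each group is then replaced by a generic invariant term.

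Discarding redundant members of a finite complete set leaves a minimal one. Hence pattern unification modulo $E$ is *finitary*.

### 4.2 Definition

If the head of $\ell$ is an AC symbol $+$, the *extension* of $\ell\to r$ is $\ell+Z\to r+Z$ with $Z$ fresh. Let $\mathcal R^e$ consist of the rules of $\mathcal R$ and their extensions. Every $\mathcal R^e$-step is an $\mathcal R$-step.

An *$\vec x$-lifter* of $\ell$ maps each $F\in\mathrm{fv}(\ell)$ to $\lambda\vec y.F'(\vec x,\vec y)$, where the variables $F'$ are fresh and distinct. If $\delta$ is such a lifter and $\ell$ is a pattern, then $\lambda\vec x.\ell\delta$ is a pattern.

**Definition 11.** Let $\ell_1\to r_1$ and $\ell_2\to r_2$ be rules of $\mathcal R^e$, possibly the same. Let $p$ be a position of $\ell_2$ whose head is the head of $\ell_1$, let $\vec x$ be the variables bound above $p$, and let $\delta$ be an $\vec x$-lifter of $\ell_1$. Fix a finite complete set $U$ of unifiers of
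$$\lambda\vec x.\,\ell_1\delta\doteq\lambda\vec x.\,\ell_2|_p$$
whose members act only on the free variables of this problem and introduce only fresh variables. For each $\sigma\in U$,
$$\bigl(\,(\ell_2[r_1\delta]_p)\sigma,\ \ r_2\sigma\,\bigr)$$
is a *critical pair* of $\mathcal R$ modulo $E$.

Since $\ell_2$ is a pattern, $p$ is not below a free variable. Therefore $\ell_2\sigma\approx(\ell_2\sigma)[\ell_1\delta\sigma]_p$, and both components of the pair are reached from $\ell_2\sigma$ by one step of $\to_{\mathcal R/E}$. By Theorem 10, a finite PRS has finitely many critical pairs, and they can be computed.

### 4.3 Examples

**Example 12.** Consider one sort $a$, the AC symbol $+$, and the free symbols $\mathsf 0,\mathsf{true}:a$, $\ \mathsf{eq}:(a,a)\to a$ and $\mathsf{all},\mathsf{sym}:((a,a)\to a)\to a$. Let $\mathcal R$ consist of the rules
$$\begin{aligned}
\mathsf{eq}(Y,Y)&\to\mathsf{true}\\
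\mathsf{all}(\lambda xy.\,\mathsf{eq}(F(x,y),F(y,x)))&\to\mathsf{sym}(\lambda xy.F(x,y))\\
\mathsf{sym}(\lambda xy.Z)&\to\mathsf{all}(\lambda xy.\mathsf{true}).
\end{aligned}$$
The root overlaps of the rules with themselves give pairs of equivalent terms. The only other overlap places the first rule inside the second and leads to equation (1). By Example 8, it gives the single critical pair
$$\bigl(\,\mathsf{all}(\lambda xy.\mathsf{true}),\ \ \mathsf{sym}(\lambda xy.\,K(\lambda H.\,H(x,y)+H(y,x)))\,\bigr).\tag{3}$$

## 5 Confluence

The critical pair lemma now takes its familiar form.

**Lemma 13.** *If $s\to_{\mathcal R/E}t$ and $s\to_{\mathcal R/E}u$, then either $t$ and $u$ are joinable, or there are a critical pair $(t',u')$, a position $q$ and a substitution $\rho$ such that $t$ and $u$ are equivalent, in some order, to $s[t'\rho]_q$ and $s[u'\rho]_q$.*

**Theorem 14.** *A PRS is locally confluent modulo $E$ if and only if all its critical pairs modulo $E$ are joinable.*

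*Proof.* The components of a critical pair are one-step reducts of a common term, so local confluence implies that they are joinable. Conversely, joinability is closed under contexts, and it is closed under substitutions by Theorem 2. The claim follows from Lemma 13. ∎

**Corollary 15.** *Confluence modulo $E$ is decidable for finite PRSs that terminate modulo $E$.*

*Proof.* By Newman's Lemma [11], applied to equivalence classes, and by Theorem 14, it suffices to test the finitely many computable critical pairs for joinability. Classes are finite and pattern matching is decidable with unique solutions [10]. So each term has a finite and computable set of one-step reducts. By termination and König's Lemma, its set of all reducts is finite and computable too. ∎

**Example 16.** The PRS $\mathcal R$ of Example 12 is not confluent modulo $E$, because (3) consists of two inequivalent normal forms. Syntactic unification misses this: it solves (1) by $F\mapsto\lambda xy.Z$, and the resulting pair is joined by the third rule.

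Now let $\mathcal R'=\mathcal R\cup\{Y+Z\to\mathsf 0\}$. This system terminates modulo $E$, since every step decreases the size when $\mathsf{sym}$ is counted twice. The pair (3) becomes joinable:
$$\mathsf{sym}(\lambda xy.\,K(\lambda H.\,H(x,y)+H(y,x)))\to\mathsf{sym}(\lambda xy.\,K(\lambda H.\mathsf 0))\to\mathsf{all}(\lambda xy.\mathsf{true}).$$
The new rule and its extension overlap only with themselves and each other. Each component of the resulting pairs is $\mathsf 0$ or a sum, and so reduces to $\mathsf 0$. Hence $\mathcal R'$ is confluent modulo $E$.

The new rule overlaps with no rule of $\mathcal R$. A test that kept (1) as a constraint and treated $F$ as an uninterpreted symmetric symbol would find the same non-joinable pair for $\mathcal R$ and for $\mathcal R'$.

## 6 Conclusion

Binding the variable that ranges over the summands turns the infinitely many solutions of a permutation equation into one most general unifier. This makes pattern unification modulo C and AC finitary and extends the decidability theorem of Knuth and Bendix to pattern rewrite systems modulo these axioms.

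Our unification procedure enumerates all substitutions up to a computable size, and we make no claim about its efficiency. The order of the generic invariant term grows with the length of subgroup chains, and we do not know whether this growth is necessary. Another natural next step is to treat theories with units, idempotence or inverses.

## A Proof of Theorem 6

We prove both claims by induction on $|G|$.

For invariance, let $(f,S)$ be a branch and $t=\mathrm{inv}_{S,a_f}(K')$. By the induction hypothesis, the class of $\pi\cdot t$ depends only on the coset $\pi S$. Left multiplication by an element of $G$ permutes the cosets. So $\mathrm{orb}_{f,S}(t)$ is $G$-invariant by Lemma 1. Since $y_1,\dots,y_m$ are fixed, $\mathrm{inv}_{G,a}(K)$ is $G$-invariant.

For the second claim, take fresh variables $z_1,\dots,z_m,\Phi_1,\dots,\Phi_d$ with the types of the arguments of $K$, and let
$$\mu=\{z_i\mapsto y_i,\ \Phi_j\mapsto o_j\mid 1\le i\le m,\ 1\le j\le d\}.$$
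Call $u^\circ$ a *code* of $u$ if $u^\circ\mu\approx u$ and $\mathrm{fv}(u^\circ)\subseteq(\mathrm{fv}(u)\setminus X)\cup\{\vec z,\vec\Phi\}$. It suffices to find a code for every $G$-invariant term $u$, for then $k=\lambda\vec z\,\vec\Phi.\,u^\circ$ is as required.

First consider a term $t$ of sort $a_f$ with stabilizer $S=\{\pi\in G\mid\pi\cdot t\approx t\}$, and suppose that $(f,S)$ is the $j$-th branch. The induction hypothesis gives a term $k'$ with $\mathrm{fv}(k')\subseteq\mathrm{fv}(t)\setminus X$ and $\mathrm{inv}_{S,a_f}(K_j)\{K_j\mapsto k'\}\approx t$. No variable of $X$ is free in $k'$, so substituting $k'$ commutes with renaming by $G$. Thus
$$\Phi_j(k')\mu=\mathrm{orb}_{f,S}\bigl(\mathrm{inv}_{S,a_f}(K_j)\{K_j\mapsto k'\}\bigr)\approx\mathrm{orb}_{f,S}(t),$$
and $\Phi_j(k')$ is a code of $\mathrm{orb}_{f,S}(t)$. We refer to this fact as $(*)$.

We now construct codes by an inner induction on the size of $u$. Write $u=\lambda\vec w.v$ with $v=h(u_1,\dots,u_n)$ and $\vec w$ fresh. Then $v$ is $G$-invariant, and a code $v^\circ$ of $v$ yields the code $\lambda\vec w.v^\circ$ of $u$. There are three cases.

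- Suppose $h$ is neither a C nor an AC symbol. By Lemma 1, $G$ fixes $h$ and all $u_i$ are $G$-invariant. So either $h\notin X$, and we put $h^\circ=h$, or $h=y_i$, and we put $h^\circ=z_i$. Then $h^\circ(u_1^\circ,\dots,u_n^\circ)$ is a code of $v$.

- Suppose $h$ is a C symbol. Then $G$ preserves the multiset of the classes of $u_1$ and $u_2$. If $u_1$ is $G$-invariant, then so is $u_2$, and $h(u_1^\circ,u_2^\circ)$ is a code. Otherwise the two classes form an orbit. The stabilizer $S$ of $u_1$ then has index two and $v\approx\mathrm{orb}_{h,S}(u_1)$, so $(*)$ applies.

- Suppose $h$ is an AC symbol. The multiset of the classes of the $h$-summands of $v$ is preserved by $G$, so it is a union of orbits, possibly with repetitions. An orbit with one element is a $G$-invariant term smaller than $v$ and has a code by the inner induction hypothesis. The sum of a larger orbit is equivalent to $\mathrm{orb}_{h,S}(t)$, where $t$ is a member and $S$ is its stabilizer. It has a code by $(*)$. The sum of all these codes is a code of $v$. ∎

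## B Proof of Proposition 9

Let $\{F\mapsto\lambda xy.u\}$ be a unifier whose free variables have order at most three. All variables bound in $u$ then have order one. Every occurrence of $x$ or $y$ in $u$ lies below a $+$. Otherwise, by Lemma 1, the exchange of $x$ and $y$ would have to leave that occurrence unchanged.

Let $v_1,\dots,v_k$ be the outermost subterm occurrences of $u$ with head $+$, and let $\vec w_j$ be the variables bound in $u$ above $v_j$. Replacing each $v_j$ by $W_j(\vec w_j)$, with $W_j$ fresh, gives a term $u'$ without $x$ and $y$.

Suppose that $\sigma_n$ is an instance of the unifier by way of $\rho$. We may assume that $x$, $y$ and the $W_j$ do not occur in $\rho$. Then
$$u\rho=(u'\rho)\{W_j\mapsto\lambda\vec w_j.\,v_j\rho\mid 1\le j\le k\}.$$
Since the $\vec w_j$ have order one, the last substitution replaces each occurrence of $W_j$ by a complete copy of $v_j\rho$, with terms inserted at the leaves $\vec w_j$. Every occurrence of $x$ in $u\rho$ therefore stems from an occurrence in some $v_j\rho$. So does its parent, because $v_j\rho$ has head $+$.

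Each of $H_1,\dots,H_n$ is the parent of an occurrence of $x$ in $u\rho$. Hence each occurs in some $v_j\rho$ of which $u\rho$ contains a copy. Such a copy has head $+$, and a subterm of $u\rho$ with head $+$ contains only one of $H_1,\dots,H_n$. It follows that $n\le k$. ∎

## C Proof of Theorem 10

Write $s=\lambda\vec x.s_0$ and $t=\lambda\vec x.t_0$ with $s_0,t_0$ basic, and choose the other bound variables pairwise distinct and different from $\vec x$. We call the bound variables *atoms* and the free variables *unknowns*. Let $\Gamma$ be the finite group of type-preserving permutations of the atoms. Every type-preserving injection between sets of atoms extends to an element of $\Gamma$. We write $\mathrm{at}(v)$ for the set of atoms free in $v$.

Let $\mathcal S$ consist of all terms $\pi\cdot u$, where $\pi\in\Gamma$ and $u$ is a basic subterm of $s$ or $t$ that is not inside an argument of an unknown. Put $n=|\mathcal S|$. Every $u\in\mathcal S$ is of one of three kinds:

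- *flexible*: $u=F(\vec y)$ for an unknown $F$ and distinct atoms $\vec y$;
- a *sum*: $u=u_1+u_2$ for an AC symbol $+$ and $u_1,u_2\in\mathcal S$;
- *rigid*: $u=h(\lambda\vec w_1.u_1,\dots,\lambda\vec w_k.u_k)$, where $h$ is an atom or a function symbol that is not AC, the $\vec w_i$ are atoms, and all $u_i\in\mathcal S$.

Let $\theta$ be a unifier. We may assume that it acts only on the unknowns and that no atom is free in its image. Then $(\pi\cdot u)\theta=\pi\cdot(u\theta)$. In the following we identify equivalent terms. The group $\Gamma$ acts on
$$N=\{u\theta\mid u\in\mathcal S\},$$
which has at most $n$ elements. We construct a unifier of bounded size of which $\theta$ is an instance.

### C.1 Grouping the Summands

Fix an AC symbol $+$. Let $N_+$ be the set of elements of $N$ of its sort. Let $A_+\subseteq N_+$ consist of those whose head is not $+$. Let $M_+$ be the monoid of functions $m:N_+\to\mathbb N$ that satisfy
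$$m(u\theta)=m(u_1\theta)+m(u_2\theta)\qquad\text{for all }u=u_1+u_2\in\mathcal S.$$
Since $\mathcal S$ is closed under $\Gamma$, the group acts on $M_+$ by $(\pi\cdot m)(v)=m(\pi^{-1}\cdot v)$.

For a subgroup $G$ of $\Gamma$, the elements of $M_+$ fixed by $G$ are the solutions in $\mathbb N$ of a homogeneous linear system. This system has at most $n$ unknowns and coefficients between $-2$ and $2$. The minimal nonzero solutions of such a system are finite in number and computable, and every solution is a sum of them [4]. There are only finitely many such systems for given $n$. So we can compute from $n$ a bound $B$ on all values of all their minimal solutions.

Let $e$ be a $+$-summand of an element of $N_+$, and let $m_e(v)$ be the multiplicity of $e$ as a $+$-summand of $v$. Then $m_e\in M_+$ and $\pi\cdot m_e=m_{\pi\cdot e}$. In particular, $m_e$ is fixed by the stabilizer $\Gamma_e$ of $e$. Hence $m_e$ is the sum of a multiset $D_e$ of nonzero elements of $M_+$ that are fixed by $\Gamma_e$ and have values at most $B$.

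We choose $D_e$ for one $e$ in each orbit and put $D_{\pi\cdot e}=\pi\cdot D_e$. This is well-defined because $\Gamma_e$ fixes the members of $D_e$.

If $e\in A_+$ then $m_e(e)=1$, so exactly one member $b_e$ of $D_e$ is nonzero at $e$. Let $D'_e$ be $D_e$ without $b_e$ in this case, and let $D'_e=D_e$ if $e\notin A_+$. Let $Q_+$ be the set of functions that occur in some $D'_e$. For $b\in Q_+$, let $s_b$ be the sum that contains each $e$ as often as $b$ occurs in $D'_e$. By construction,
$$\pi\cdot b_e=b_{\pi\cdot e},\qquad \pi\cdot s_b\approx s_{\pi\cdot b},\qquad |Q_+|\le(B+1)^n.$$
Comparing multiplicities gives, for every $v\in N_+$,
$$v\ \approx\ \sum_{e\in A_+}b_e(v)\,e\ +\sum_{b\in Q_+}b(v)\,s_b.\tag{4}$$
Here coefficients denote repetition, and terms with coefficient zero are omitted. If $v\in A_+$, then $m_e(v)=0$ for all $e\neq v$. In that case $b_v(v)=1$ is the only nonzero coefficient in (4).

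### C.2 Replacing the Leaves

We carry out C.1 for every AC symbol. A *leaf* is one of the following:

- a pair $(+,b)$ with $b\in Q_+$, whose *value* is $s_b$;
- an element $v\in N$ whose head is not an AC symbol and which is not of the form $u\theta$ for a rigid $u\in\mathcal S$, whose value is $v$.

The group $\Gamma$ acts on the leaves, and $\mathrm{val}(\pi\cdot\ell)\approx\pi\cdot\mathrm{val}(\ell)$.

Choose one leaf $\ell$ in each orbit. Let $a$ be the sort of its value and $X=\mathrm{at}(\mathrm{val}(\ell))$. The stabilizer of $\ell$ leaves $\mathrm{val}(\ell)$ invariant, so it induces a permutation group $G$ on $X$. With a separate fresh variable $K_\ell$ for each orbit, put
$$\gamma(\pi\cdot\ell)=\pi\cdot\mathrm{inv}_{G,a}(K_\ell)\qquad(\pi\in\Gamma).$$
This is well-defined up to $\approx$ by the first part of Theorem 6. The second part gives a term $k_\ell$ without free atoms such that $\gamma(\ell)\{K_\ell\mapsto k_\ell\}\approx\mathrm{val}(\ell)$. Let $\rho$ map each $K_\ell$ to $k_\ell$. Since $\rho$ commutes with $\Gamma$, every leaf $\ell$ satisfies
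$$\mathrm{at}(\gamma(\ell))\subseteq\mathrm{at}(\mathrm{val}(\ell)),\qquad\gamma(\pi\cdot\ell)\approx\pi\cdot\gamma(\ell),\qquad\gamma(\ell)\rho\approx\mathrm{val}(\ell).\tag{5}$$

### C.3 The Bounded Unifier

We define a term $\psi(v)$ for $v\in N$ by induction on the size of $v$. Exactly one of the following cases applies.

**(a)** If $v$ is a leaf, then $\psi(v)=\gamma(v)$.

**(b)** If $v=u\theta$ for a rigid $u=h(\lambda\vec w_1.u_1,\dots,\lambda\vec w_k.u_k)\in\mathcal S$, then
$$\psi(v)=h(\lambda\vec w_1.\psi(u_1\theta),\dots,\lambda\vec w_k.\psi(u_k\theta)).$$

**(c)** If the head of $v$ is an AC symbol $+$, then
$$\psi(v)=\sum_{e\in A_+}b_e(v)\,\psi(e)\ +\sum_{b\in Q_+}b(v)\,\gamma(+,b).\tag{6}$$

In case (c), $b_e(v)>0$ implies that $e$ is a summand of $v$, so $e$ is smaller than $v$.

We show by the same induction that $\psi(v)$ is well-defined up to $\approx$ and that
$$\mathrm{at}(\psi(v))\subseteq\mathrm{at}(v),\qquad\psi(\pi\cdot v)\approx\pi\cdot\psi(v),\qquad\psi(v)\rho\approx v.\tag{7}$$

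In case (a), this is (5).

In case (c), the first and third properties follow from (4), (5) and the induction hypothesis. For the second we also use $b_{\pi\cdot e}(\pi\cdot v)=b_e(v)$ and $(\pi\cdot b)(\pi\cdot v)=b(v)$.

In case (b), we must show that the choice of $u$ does not matter. Let $u'=h(\lambda\vec w'_1.u'_1,\dots,\lambda\vec w'_k.u'_k)\in\mathcal S$ be rigid with $u'\theta\approx u\theta$. If $h$ is a C symbol, there are no binders, and the arguments of $u\theta$ and $u'\theta$ agree up to their order. So both choices give equivalent terms.

Otherwise $\lambda\vec w_i.u_i\theta\approx\lambda\vec w'_i.u'_i\theta$ for each $i$. Let $Y$ be the set of atoms free in these two abstractions. It is disjoint from $\vec w_i$ and from $\vec w'_i$. Hence some $\tau\in\Gamma$ fixes $Y$ pointwise and maps $\vec w_i$ to $\vec w'_i$, and then $\tau\cdot(u_i\theta)\approx u'_i\theta$. The induction hypothesis gives $\psi(u'_i\theta)\approx\tau\cdot\psi(u_i\theta)$ and $\mathrm{at}(\psi(u_i\theta))\subseteq Y\cup\{\vec w_i\}$. Therefore
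$$\lambda\vec w_i.\psi(u_i\theta)\approx\lambda\vec w'_i.\psi(u'_i\theta).$$
Now (7) follows from the induction hypothesis, where we use $\pi\cdot u$ to compute $\psi(\pi\cdot v)$.

By the remark after (4), equation (6) also holds for $v\in A_+$, and hence on all of $N_+$. Its coefficient functions belong to $M_+$. Thus
$$\psi(u\theta)\approx\psi(u_1\theta)+\psi(u_2\theta)\qquad\text{for all }u=u_1+u_2\in\mathcal S.\tag{8}$$

For each unknown $F$, choose a term $F(\vec y)\in\mathcal S$ and define
$$\sigma(F)=\lambda\vec y.\,\psi(F(\vec y)\theta).$$
By (7), $\sigma(F)$ has no free atoms and $\sigma(F)\rho\approx\theta(F)$. So $\theta$ is an instance of $\sigma$.

Moreover, $u\sigma\approx\psi(u\theta)$ for all $u\in\mathcal S$, by induction on $u$. A flexible term with head $F$ has the form $\pi\cdot F(\vec y)$ and is covered by (7). Rigid terms are covered by (b), and sums by (8). Since $s_0\theta\approx t_0\theta$, we obtain $s_0\sigma\approx t_0\sigma$. Hence $\sigma$ is a unifier.

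### C.4 Enumeration

The number of leaves is at most $n+c\,(B+1)^n$, where $c$ is the number of AC symbols. There are finitely many choices of a set of atoms, a permutation group on it, and a sort occurring in the problem or the signature. So the sizes of the terms $\gamma(\ell)$ are bounded. Likewise, the variables $K_\ell$ can be taken from a fixed finite set $\mathcal K$, which we may choose disjoint from any given finite set.

Each recursive call of $\psi$ passes to a smaller element of $N$, so the recursion has depth at most $n$. A call of type (b) combines at most as many terms as the largest arity of a rigid term in $\mathcal S$. A call of type (c) combines at most $B\,(n+(B+1)^n)$ terms. Consequently, the terms $\sigma(F)$ have size at most some number $z$. Both $z$ and $\mathcal K$ can be computed from $s$, $t$ and the signature, independently of $\theta$.

Only finitely many terms of a given type have size at most $z$ and free variables in $\mathcal K$, and they can be listed. List all substitutions that map the unknowns to such terms, and keep those that are unifiers. The resulting finite set is complete by C.3. ∎

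## D Proof of Lemma 13

A position is *maximal* if it is the root, or if its head and the head of its parent are not the same AC symbol. Maximal positions can be transported along $\approx$.

**Lemma 17.** *Let $s\approx s'$ and let $p$ be a maximal position of $s$. After renaming bound variables in either term, there is a maximal position $p'$ of $s'$ such that the same variables are bound above $p$ and $p'$, we have $s|_p\approx s'|_{p'}$, and $s[v]_p\approx s'[v]_{p'}$ for all basic terms $v$ of the appropriate sort.*

*Proof.* We use induction on the length of $p$, after making the leading binders of $s$ and $s'$ agree. If $p$ is the root, take the root for $p'$.

Otherwise $p$ lies in an argument of the head of $s$. If that head is an AC symbol, then $p$ lies in a summand, because $p$ is maximal. Lemma 1 matches the arguments, or the summands, of $s$ with equivalent ones of $s'$. Apply the induction hypothesis to the one containing $p$ and its partner. ∎

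Consider two steps $s\to_{\mathcal R/E}t$ and $s\to_{\mathcal R/E}u$. Suppose one of them contracts $\ell\theta$ at a position that is not maximal. The maximal sum around this position is equivalent to $\ell\theta+w$ for some $w$, and the extension of the rule rewrites it with an equivalent result. So we may assume that both steps apply rules of $\mathcal R^e$ at maximal positions of terms equivalent to $s$.

By Lemma 17, there are maximal positions $p_1,p_2$ of $s$, rules $\ell_i\to r_i$ in $\mathcal R^e$, and substitutions $\theta_i$ such that
$$s|_{p_i}\approx\ell_i\theta_i\quad(i=1,2),\qquad t\approx s[r_1\theta_1]_{p_1},\qquad u\approx s[r_2\theta_2]_{p_2}.$$
If neither position is a prefix of the other, then both $t$ and $u$ rewrite to $s[r_1\theta_1]_{p_1}[r_2\theta_2]_{p_2}$.

Otherwise, by symmetry, let $q=p_2$ be a prefix of $p_1$. Applying Lemma 17 to $s|_q\approx\ell_2\theta_2$ gives a position $p$ of $\ell_2\theta_2$ with
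$$(\ell_2\theta_2)|_p\approx\ell_1\theta_1,\qquad t\approx s\bigl[(\ell_2\theta_2)[r_1\theta_1]_p\bigr]_q.$$
We distinguish two cases.

First suppose that $p=p_0p'$, where $\ell_2|_{p_0}=F(\vec y)$ for a free variable $F$ of $\ell_2$. As $\ell_2$ is a pattern, we can write $\theta_2(F)=\lambda\vec y.v$ with $v=(\ell_2\theta_2)|_{p_0}$. Let $v'=v[r_1\theta_1]_{p'}$, so that $v\twoheadrightarrow v'$. Since $\ell_1$ is a pattern, $\mathrm{fv}(r_1\theta_1)\subseteq\mathrm{fv}(\ell_1\theta_1)$, and hence $\mathrm{fv}(v')\subseteq\mathrm{fv}(v)$.

Let $\theta_2'$ be $\theta_2$ with $F$ mapped to $\lambda\vec y.v'$. Rewriting the remaining occurrences of $F$ gives
$$(\ell_2\theta_2)[r_1\theta_1]_p\twoheadrightarrow\ell_2\theta_2'\to_{\mathcal R}r_2\theta_2'.$$
Theorem 2 gives $r_2\theta_2\twoheadrightarrow r_2\theta_2'$. Hence $t$ and $u$ are joinable.

In the remaining case, $p$ is a position of $\ell_2$ that is not at or below a free variable. Its head is then the head of $\ell_1$, and $(\ell_2|_p)\theta_2\approx\ell_1\theta_1$. Let $\vec x$, $\delta$ and $U$ be as in Definition 11. Let $\theta$ agree with $\theta_2$ on $\mathrm{fv}(\ell_2)$ and map each lifted variable $F'$ to $\lambda\vec x.\theta_1(F)$. No variable of $\vec x$ is free in the image of $\theta$, and
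$$\ell_1\delta\theta=\ell_1\theta_1,\qquad r_1\delta\theta=r_1\theta_1.$$
So $\theta$ is a unifier of $\lambda\vec x.\,\ell_1\delta\doteq\lambda\vec x.\,\ell_2|_p$.

By completeness, there are $\sigma\in U$ and $\rho$ such that $\sigma\rho$ is equivalent to $\theta$ on the free variables of this problem. The other free variables of $\ell_2$ are neither changed nor introduced by $\sigma$, so we can let $\rho$ agree with $\theta$ on them. For the critical pair $(t',u')$ belonging to $\sigma$, Theorem 2 yields
$$t'\rho\approx(\ell_2[r_1\delta]_p)\theta=(\ell_2\theta_2)[r_1\theta_1]_p,\qquad u'\rho\approx r_2\theta_2.$$
Therefore $t\approx s[t'\rho]_q$ and $u\approx s[u'\rho]_q$. ∎
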